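\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\mC}{\mathcal{C}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\Cov}{\mathrm{O}}
\newcommand{\w}{\omega}

\begin{document}

\title[A short proof of the pL characterization]{A short proof of the internal characterization of productively Lindel\"of spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Aurichi and Zdomskyy that a regular Lindel\"of space is productively Lindel\"of if, and only if, it has the pL property. We also show that no separation axiom is needed for this equivalence.
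\end{abstract}

\maketitle

\section{Introduction}

A space is Lindel\"of when each of its open coverings contains a countable one, and a space $X$ is productively Lindel\"of when $X\times Y$ is Lindel\"of whenever $Y$ is. Separation axioms are assumed only where we mention them, and ``regular'' includes $T_1$. All $\sigma$-compact spaces are productively Lindel\"of, but beyond them the matter is delicate. Consistently, the irrationals are not productively Lindel\"of (see \cite{Moore}), while a recent preprint of Fernandes and Mezabarba \cite{FM} presents a model in which they are.

The problem of describing these spaces without reference to the factor $Y$ is attributed to Tamano in \cite{Prz}. Aurichi and Zdomskyy solved it for regular spaces \cite[Theorem~2.13]{AZ}: a regular Lindel\"of space is productively Lindel\"of exactly when it has what they call the pL property. This property asks that, for each collection of open coverings which is Lindel\"of in a natural topology, a single countable family of open sets contain a subcovering of every member of the collection.

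Their proof has two parts. The first, which is short, reduces the theorem to finding ``$\w$-injective'' refinements of open coverings of $X\times Y$. The second constructs these refinements \cite[Lemmas~2.8 and 2.10--2.12]{AZ}. It splits $X$ according to the least cardinality of a neighborhood, runs a transfinite sequence of elementary submodels on each piece, and then treats separately the spaces without isolated points, using regular open sets, and the scattered spaces. We are not aware of any other proof.

Here we keep the first part and replace all of the second by an elementary fact about sets (Lemma~\ref{pairs}): one can mark finitely many points in each subset of $X$ in such a way that any given point of a set becomes marked after the deletion of at most one other point. The resulting proof of Theorem~\ref{main} has no elementary submodels, no transfinite recursion, no comparison of infinite cardinals and no division into classes of spaces, and it applies to every $T_1$ space. Two of its ingredients are borrowed. The idea of distinguishing open sets by deleting points comes from \cite[Lemmas~2.10 and 2.14]{AZ}. Choosing representatives modulo finite sets is the familiar device behind the Gabay--O'Connor strategy for infinite hat problems, see \cite{HT}.

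Aurichi and Zdomskyy leave open whether regularity can be omitted from their theorem, and settle two special cases for $T_1$ spaces \cite[Corollaries~2.15 and 2.17]{AZ}. We finish with a separate short argument showing that the characterization holds for all topological spaces (Theorem~\ref{general}).

\section{The characterization of productively Lindel\"of spaces}

The first two subsections contain the definitions and the reduction from \cite{AZ}, which we prove again so that the paper is self-contained. In the third we construct the refinements and obtain the main result. The fourth, on which the main result does not depend, deals with spaces that are not $T_1$.

\subsection{The space of open coverings}

Given a space $X$, let $\Cov$ be the set of its open coverings. We give $\Cov$ the topology generated by the sets
$$U^*=\{\mU\in\Cov: U\in\mU\},\qquad U\subset X\text{ open}.$$

\begin{definition}
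A {\bf Lindel\"of collection} is a Lindel\"of subspace $\mY$ of $\Cov$.
\end{definition}

The sets $\bigcap_{U\in F}U^*$, with $F\subset\mU$ finite, form a local base at $\mU$. So this agrees with the combinatorial wording of \cite[Definition~2.1]{AZ}: whenever a finite $f(\mU)\subset\mU$ is chosen for each $\mU\in\mY$, there is a countable $\mY_0\subset\mY$ such that every member of $\mY$ includes $f(\mV)$ for some $\mV\in\mY_0$.

\begin{definition}
The space $X$ has the {\bf pL property} if, for each Lindel\"of collection $\mY$, there is a countable family $\mC$ of open sets such that $\mC\cap\mU$ covers $X$ for all $\mU\in\mY$.
\end{definition}

Taking $\mY$ to be a singleton, we see that such a space is Lindel\"of.

\begin{proposition}\label{easy}
Every productively Lindel\"of space has the pL property.
\end{proposition}

\begin{proof}
Let $X$ be productively Lindel\"of and let $\mY$ be a Lindel\"of collection. The open sets $U\times(U^*\cap\mY)$, with $U\subset X$ open, cover $X\times\mY$. Hence so do those with $U$ in some countable family $\mC$. This means that for all $x\in X$ and $\mU\in\mY$ there is a $U\in\mC$ with $x\in U\in\mU$.
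\end{proof}

\subsection{From the pL property to countable subcoverings}

By a \emph{rectangle} in $X\times Y$ we mean a nonempty set $U\times V$ with $U$ and $V$ open. We call $U$ its \emph{first side}.

\begin{definition}
A covering of $X\times Y$ is {\bf $\w$-injective} if it consists of rectangles and each open set is the first side of at most countably many of them.
\end{definition}

The next lemma corresponds to \cite[Proposition~2.4 and Lemma~2.6]{AZ}.

\begin{lemma}\label{reduction}
If $X$ has the pL property and $Y$ is Lindel\"of, then every $\w$-injective covering $\mR$ of $X\times Y$ has a countable subcovering.
\end{lemma}

\begin{proof}
For $y\in Y$, the family
$$\mU_y=\{U: U\times V\in\mR\text{ for some }V\ni y\}$$
is an open covering of $X$. The map $y\mapsto\mU_y$ is continuous, since the preimage of $U^*$ is the open set $\bigcup\{V:U\times V\in\mR\}$. So its range is a Lindel\"of collection. Let $\mC$ be a countable family given by the pL property for this collection. Then $\{U\times V\in\mR:U\in\mC\}$ is countable, because $\mR$ is $\w$-injective. It covers $X\times Y$, because $\mC\cap\mU_y$ covers $X$ for each $y$.
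\end{proof}

\subsection{Getting refinements from a pairing}

The obvious way to refine a covering of $X\times Y$ is to cover each slice $\{x\}\times Y$ by countably many rectangles. The trouble is that one open set may then serve as a first side for uncountably many $x$. The following lemma lets us restrict each open set to finitely many.

\begin{lemma}\label{pairs}
Let $X$ be a set. One can assign to each $A\subset X$ a finite set $s(A)\subset A$ so that, for every $x\in A$, either $x\in s(A)$ or $x\in s(A\smallsetminus\{x'\})$ for some $x'\neq x$.
\end{lemma}

\begin{proof}
Call two subsets of $X$ equivalent if their symmetric difference is finite. Choose a representative of each class, taking $\emptyset$ for the class of finite sets. Every representative is empty or infinite, so we can fix a partition of it into pairs.

Given $A$, let $R$ be its representative, and let $s(A)$ be what remains of $A$ after removing all the pairs of $R$ that are contained in $A$. A point of $s(A)$ either lies in $A\smallsetminus R$ or is paired with a point of $R\smallsetminus A$, so $s(A)$ is finite. If $x\in A\smallsetminus s(A)$, then $x$ belongs to a pair $\{x,x'\}$ of $R$. The set $A\smallsetminus\{x'\}$ is still represented by $R$, and it contains $x$ but not $x'$. Hence $x\in s(A\smallsetminus\{x'\})$.
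\end{proof}

\begin{proposition}\label{refinement}
If $X$ is $T_1$ and $Y$ is Lindel\"of, then every open covering $\mW$ of $X\times Y$ has an $\w$-injective refinement.
\end{proposition}

\begin{proof}
Let $s$ be as in Lemma~\ref{pairs}. For each $x\in X$, cover $\{x\}\times Y$ by a countable family $\mR_x$ of rectangles $U\times V$, each contained in a member of $\mW$ and with $x\in U$. Deleting at most one point other than $x$ from each $U$, we may assume that $x\in s(U)$ for all $U\times V\in\mR_x$. These sets remain open because $X$ is $T_1$.

Now $\bigcup_{x\in X}\mR_x$ covers $X\times Y$ and refines $\mW$. Its members with a given first side $U$ all belong to $\bigcup_{x\in s(U)}\mR_x$, which is countable.
\end{proof}

We can now prove the theorem of Aurichi and Zdomskyy, with $T_1$ in place of regularity.

\begin{theorem}\label{main}
A $T_1$ space is productively Lindel\"of if, and only if, it has the pL property. In particular, this holds for every regular Lindel\"of space.
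\end{theorem}

\begin{proof}
One implication is Proposition~\ref{easy}. For the other, let $X$ be a $T_1$ space with the pL property, let $Y$ be Lindel\"of and let $\mW$ be an open covering of $X\times Y$. By Proposition~\ref{refinement}, $\mW$ has an $\w$-injective refinement. By Lemma~\ref{reduction}, this refinement has a countable subcovering, and therefore so does $\mW$.
\end{proof}

In the proof of Proposition~\ref{refinement}, the first sides can be taken from any prescribed base before the deletion. So it suffices to test the pL property on coverings made of basic open sets with at most one point removed. The corresponding remark in the introduction of \cite{AZ} allows two points.

\subsection{Spaces that are not $T_1$}

When points are not closed, we cannot delete them one at a time. Instead we choose unused first sides by recursion, following the pattern of \cite[Lemma~2.14]{AZ}. That lemma assumes that $X$ is $T_1$ and that its open sets are large. We avoid both assumptions by enlarging the rectangles and then deleting closed sets.

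\begin{lemma}\label{recursion}
Let $X$ and $Y$ be Lindel\"of spaces and let $\mW$ be an open covering of $X\times Y$ closed under finite unions. Then $\mW$ has an $\w$-injective refinement.
\end{lemma}

\begin{proof}
Call a rectangle \emph{small} if it is contained in a member of $\mW$. Let $\kappa$ be the least cardinality of a set meeting every nonempty closed subset of $X$, and let $D=\{x_\alpha:\alpha<\kappa\}$ be such a set. We will cover each $\{x_\alpha\}\times Y$ by a countable family $\mR_\alpha$ of small rectangles. Since the only open set containing $D$ is $X$, the family $\mR=\bigcup_{\alpha<\kappa}\mR_\alpha$ will then cover $X\times\{y\}$ for every $y\in Y$, and so will be a refinement of $\mW$.

If $\kappa$ is countable, then any choice makes $\mR$ countable, hence $\w$-injective. So let $\kappa$ be uncountable. We choose the families recursively, in such a way that no two of them share a first side; this again makes $\mR$ $\w$-injective. At stage $\alpha$, let $\mS$ be the set of first sides used so far, so that $|\mS|\leq|\alpha|+\aleph_0<\kappa$. As $Y$ is Lindel\"of, it is enough to find, for each $y\in Y$, a small rectangle that contains $(x_\alpha,y)$ and whose first side is not in $\mS$.

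Cover $X\times\{y\}$ by small rectangles $U_n\times V_n$, $n\in\w$, with $x_\alpha\in U_0$ and $y\in V_n$ for all $n$. The rectangles $(U_0\cup U_n)\times(V_0\cap V_n)$ are also small, so we may assume that $x_\alpha\in U_n$ for all $n$. Let $E$ consist of $x_\alpha$ and one point from each nonempty set of the form $U_n\smallsetminus S$, where $n\in\w$ and $S\in\mS$. Since $|E|<\kappa$, some nonempty closed set $F$ misses $E$. Choose $n$ with $U_n\cap F\neq\emptyset$ and put $U=U_n\smallsetminus F$. Then $U\times V_n$ is a small rectangle containing $(x_\alpha,y)$. Moreover $U\notin\mS$, because $U_n\smallsetminus U=U_n\cap F$ is nonempty and misses $E$.
\end{proof}

\begin{theorem}\label{general}
An arbitrary topological space is productively Lindel\"of if, and only if, it has the pL property.
\end{theorem}

\begin{proof}
In view of Proposition~\ref{easy}, suppose that $X$ has the pL property; in particular, $X$ is Lindel\"of. Let $Y$ be Lindel\"of and let $\mW$ be an open covering of $X\times Y$. By Lemmas~\ref{recursion} and~\ref{reduction}, the covering formed by the finite unions of members of $\mW$ has a countable subcovering. Hence $\mW$ has one too.
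\end{proof}

\end{document}
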